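\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\hf}{h^{\mathrm{far}}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\EW}{\mathbf E}
\DeclareMathOperator{\WS}{\mathbf P}
\allowdisplaybreaks

\title[Nonlinear power law P\'olya urns]{Universality of fractional Brownian motion in nonlinear power law P\'olya urns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

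\begin{abstract}
In the urn of Hammond and Sheffield, the conditional mean of a $\pm1$-valued step is a power law average of the earlier steps. The resulting walk scales to fractional Brownian motion with Hurst parameter $\frac12+\alpha$. We show that this limit persists when the conditional mean is a nonlinear function of the average.

For $\alpha<\frac13$ and a sufficiently spread-out memory, a general one-parameter family of saturating response functions, such as $\tanh(\beta\,\cdot)$, contains a critical member whose walk converges to fractional Brownian motion. For every $\alpha<\frac12$ the same holds after tuning finitely many parameters. The memory and the nonlinearity are kept fixed in the limit. In contrast to the linear urn, the critical urn has exactly one stationary law.

The proof renormalises the conditional expectation of the nonlinear drift. Large fluctuations are controlled by a maximum principle in which the scale of averaging changes with time.
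\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{secIntro}
\noindent
We first define the nonlinear urn. We then state the main result, compare it with earlier work and outline its proof.

Fix $0<\alpha<\frac12$ and put $H:=\frac12+\alpha$. Let $\mu=(\mu_n)$ be a probability measure on $\N=\{1,2,\ldots\}$ whose tail $\bar\mu(n):=\sum_{k\ge n}\mu_k$ is of order $n^{-\alpha}$. Given a \emph{response function} $\varphi$, we consider $\pm1$-valued random sequences $(X_t)_{t\in\Z}$ with
\begin{equation}\label{model}
\EW[X_t\mid X_k,\,k<t]=\varphi(M_t),\qquad M_t:=\sum_{k\ge1}\mu_kX_{t-k}.
\end{equation}
Put $S_n:=X_1+\cdots+X_n$, and interpolate linearly between integer times.

For $\varphi(z)=z$ each individual copies the colour of one random parent. This is the urn of Hammond and Sheffield \cite{HS}, whose walk scales to fractional Brownian motion with Hurst parameter $H$. Igelbrink and Wakolbinger \cite{IW} completed the tightness argument of \cite{HS}, and used the genealogy of the urn to show that the limit does not depend on the distribution of the colours. The argument in \cite[Section~1.1]{HS} for regarding these walks as the fractional analogues of simple random walk starts by postulating a linear response. We ask whether the limit depends on this postulate. For nonlinear $\varphi$ the colours are no longer obtained by colouring the components of a forest of renewal processes, and the covariances satisfy no closed equation.

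Let $q_0=1$ and $q_n=\sum_{k=1}^n\mu_kq_{n-k}$ be the renewal weights of $\mu$. For a \emph{range} $R\in\N$ put
\begin{equation}\label{scales}
\br n:=\max(n,R),\qquad m(n):=\Big(\frac R{\br n}\Big)^{\alpha},\qquad
\rho(n):=\frac1{\br n\,m(n)},\qquad \sigma(n):=\frac1{\br n^{1/2}m(n)}.
\end{equation}
Write $\nabla$ for the backward difference. We call $\mu$ \emph{$(A,R)$-regular} if $q_n\sim c_\mu n^{\alpha-1}$ for some $c_\mu>0$ and
\begin{equation}\label{regular}
\begin{gathered}
A^{-1}\le\frac{\br n\mu_n}{m(n)}\le A,\qquad A^{-1}\le\frac{q_n}{\rho(n)}\le A\qquad(n\ge1),\\
n|\nabla\mu_n|\le A\mu_n\quad(n\ge2),\qquad n^k|\nabla^kq_n|\le Aq_n\quad(k=1,2,\ n>k).
\end{gathered}
\end{equation}
The conditions on $q$ are a quantitative form of the strong renewal condition in \cite{IW}. We check in Section~\ref{secLogistic} that the measures
\begin{equation}\label{example}
\bar\mu(n)=\Big(1+\frac{n-1}R\Big)^{-\alpha}
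\end{equation}
are $(A,R)$-regular with $A$ depending only on $\alpha$.

Let $p$ be the smallest odd integer with
\begin{equation}\label{defp}
p(1-2\alpha)>1.
\end{equation}
Thus $p=3$ precisely when $\alpha<\frac13$. Consider odd, nondecreasing, smooth functions $\varphi_a:[-2,2]\to(-1,1)$, indexed by $a=(a_1,a_3,\ldots,a_{p-2})$ in a neighbourhood of $0\in\R^{(p-1)/2}$. We call this family \emph{admissible} if $\varphi_a(z)$ and all its $z$-derivatives are continuous in $(a,z)$, and
\begin{equation}\label{admissible}
\begin{gathered}
\varphi_a(z)=z+a_1z+a_3z^3+\cdots+a_{p-2}z^{p-2}-\gamma(a)z^p+O(|z|^{p+2}),\\
\gamma:=\gamma(0)>0,\qquad \varphi_0(z)<z\quad\text{for }z>0.
\end{gathered}
\end{equation}
Only the values on $[-1,1]$ enter \eqref{model}; the larger domain is convenient in the proof. For $p=3$ an example is $\tanh((1+a_1)z)$. For any $p$ one may take $z(1+z^{p-1})^{-1/(p-1)}+\sum_ka_kz^k$.

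\begin{theorem}\label{mainth}
Let $0<\alpha<\frac12$, $A\ge1$ and $0<\delta<1$, and let $(\varphi_a)$ be admissible. There is an $R_0$ with the following property. For every $(A,R)$-regular $\mu$ with $R\ge R_0$ there exists a parameter $a^*$, with $|a_k^*|\le R^{\delta-(p-k)/2}$, such that for $\varphi=\varphi_{a^*}$:
\begin{enumerate}[label=(\Alph*)]
\item Exactly one law on $\{-1,1\}^\Z$ satisfies \eqref{model}. It is stationary, ergodic and invariant under $X\mapsto-X$.
\item Under this law, as $n\to\infty$,
\begin{equation}\label{limit}
\big(n^{-H}S_{nt}\big)_{t\ge0}\Longrightarrow
\Big(\frac{\varsigma c_\mu}{\alpha}\int_\R\big((t-v)_+^\alpha-(-v)_+^\alpha\big)\,\mathrm dB_v\Big)_{t\ge0}
\end{equation}
in the topology of locally uniform convergence, and the variances converge as well. Here $B$ is a Brownian motion and $\varsigma$ is a constant with $|\varsigma-1|\le\delta$.
\end{enumerate}
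In particular, $(S_{nt}/\sqrt{\Var[S_n]})_{t\ge0}$ converges to standard fractional Brownian motion with Hurst parameter $\frac12+\alpha$.
\end{theorem}

We emphasise that $R$, $\mu$ and $\varphi$ are fixed while $n\to\infty$, and that $\gamma$ need not be small. The theorem applies in particular to logistic autoregression, the one-sided counterpart of the long-range Ising chain.

\begin{corollary}\label{logistic}
Let $\alpha<\frac13$ and let $\mu$ be given by \eqref{example}. For every sufficiently large $R$ there is a $\beta_R$ such that assertions (A) and (B) hold for $\varphi(z)=\tanh(\beta_Rz)$. It can be chosen with
\[
\beta_R=1+(1+o(1))\sum_{n\ge1}q_n^2\qquad\text{as }R\to\infty.
\]
\end{corollary}

The urn of \cite{HS} has been extended to random fields \cite{BDW,DW}, to long-range voter models \cite{Dr} and to branching walks \cite{GI}. Related elephant random walks with fractional limits are constructed in \cite{Na}. In all these models a colour is inherited from a single parent, possibly with a change of sign, so that the response is linear. We are not aware of an earlier fractional limit theorem for \eqref{model} with a fixed nonlinear response.

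To explain \eqref{defp}, put $f(z):=\varphi(z)-z$. Then $X$ is the convolution of $q$ with the sum of a martingale difference sequence and the drift $f(M_t)$. For $f=0$ this is the martingale representation used in \cite{HS,BDW}. At scale $n$ the averages of $X$ should be of size $n^{\alpha-1/2}$. If the effective drift at that scale vanishes to order $p$, it is of size $n^{p(\alpha-1/2)}$. By \eqref{defp} this is smaller than the size $n^{-1/2}$ of the averaged noise. The same threshold occurs in the theorem of Breuer and Major \cite{BM} on functionals of a given Gaussian sequence.

Here the drift feeds back into the sequence, which causes two difficulties. First, fluctuations at each scale create terms of order lower than $p$, and $a^*$ has to cancel all of them exactly. Second, arbitrarily long runs of one colour occur, and we must show that the urn recovers from them. Section~\ref{secSetup} states four propositions which settle these points. They are proved in Sections~\ref{secLinear}--\ref{secTune}, and Theorem~\ref{mainth} is deduced in Section~\ref{secCLT}.

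Several ideas in the proof come from other settings. Tuning the expanding directions at a Gaussian fixed point is the classical strategy of rigorous renormalisation \cite{BS,GK}, and we use rapidly growing scales as in \cite{SZ}. Describing a process with memory by its curve of predictions is standard for Volterra equations, see \cite{VZ}. Subtracting the linear response to the noise and applying a maximum principle to the rest follows \cite{DD,MW}. The final martingale approximation is that of Hannan \cite{Ha}, developed for long memory filters in \cite{DMP}.

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item Some tuning is necessary. If $\sup|\varphi'|<1$, then changing one colour changes a bounded expected number of later colours, and $\Var[S_n]=O(n)$.
\item The linear urn has a continuum of extremal laws \cite[Proposition~1]{HS}. By (A) the nonlinearity removes this degeneracy, although it affects the limit \eqref{limit} only through $\varsigma$.
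\item We do not prove that $a^*$ is unique, and we do not treat small $R$. The heuristics above suggests that a cubic nonlinearity survives in the limit when $\alpha>\frac13$. We do not prove this either.
\end{enumerate}
\end{remark}

\section{Renormalisation of the drift}\label{secSetup}

\subsection{Conventions}
Put $\Delta:=\frac12-\alpha$ and $\nu:=p\Delta-\frac12$. The choice of $p$ gives $\nu>0$ and $(p-1)\Delta<1$. Let
\[
C_*:=3+\frac2\Delta\Big(2+\frac{p+1}\alpha\Big).
\]
We choose positive numbers
\begin{equation}\label{order}
\kappa\gg\eta\gg\theta\gg\eps\gg 1/N\gg1/R
\end{equation}
in this order. Each is sufficiently small in terms of $\alpha$, $\delta$ and its predecessors, and $1/R$ is also small in terms of $A$ and $(\varphi_a)$. Constants in $\lesssim$ and $\asymp$ may depend on all these data except $R$. They do not depend on $\mu$, on $a$, or on the levels and states introduced below. The symbol $o(\cdot)$ refers to $R\to\infty$, with the same uniformity.

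From \eqref{scales} and \eqref{regular} we have
\begin{equation}\label{basic}
\bar\mu\asymp m,\qquad \sum_{k=0}^{n-1}q_k\asymp\frac1{m(n)}=\br n^{1/2}\sigma(n),\qquad
\sigma(n)\ge\br n^{-1/2},\qquad \sigma(n)^p\le\br n^{-1/2-\nu}.
\end{equation}
Intervals are intervals of integers. In convolutions, sequences are extended by zero outside their index sets. For a sequence $g$ on $\N$ we put
\[
[g](t):=|g(t)|+t|\nabla g(t)|,\qquad\text{with }\nabla g(1):=0.
\]

\subsection{States}
The past acts on the future through the field $h(t)=\sum_{k\le0}\mu_{t-k}X_k$, $t\ge1$. More generally, a \emph{state} is any $h:\N\to\R$ with $|h|\le2\bar\mu$. We identify the \emph{field} $h$ with its \emph{curve} $u:=q*h$, so that $h=u-\mu*u$. The curve is the expected future of the linear urn. The constant curve $1$ has field $\bar\mu$, and hence $|u|\le2$.

Let $U_1,U_2,\ldots$ be independent and uniform on $[-1,1]$, and let $(\F_t)$ be their filtration. Under $\WS^u$ we define
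\[
M_t=h(t)+\sum_{k=1}^{t-1}\mu_{t-k}X_k,\qquad
X_t=\begin{cases}+1&\text{if }U_t\le\varphi_a(M_t),\\-1&\text{otherwise.}\end{cases}
\]
The state $u_t$ at time $t$ has the field $j\mapsto h(t+j)+\sum_{k=1}^t\mu_{t+j-k}X_k$, and $(u_t)$ is a Markov chain. The curve $u_t$ continues $X_1,\ldots,X_t$ by the linear recursion. With $e_t:=X_t-M_t$ we therefore have
\begin{equation}\label{curve}
X=u+q*e,\qquad u_t(j)=u(t+j)+\sum_{k=1}^tq_{t+j-k}e_k,\qquad M_t=u_{t-1}(1).
\end{equation}
Note that $|e_t|\le3$ and $\EW^u[e_t\mid\F_{t-1}]=f(M_t)$, where $f(z)=\varphi_a(z)-z$.

\subsection{Levels}
Let
\[
\ell_0:=R,\qquad \ell_{i+1}:=\lceil\ell_i^{1+\theta}\rceil,\qquad
\sigma_i:=\sigma(\ell_i),\qquad\vartheta_i:=\ell_i^{3\eps}\sigma_i.
\]
The \emph{lag} of level $i$ is $s_i:=\ell_i$ for $i\ge1$, and $s_0:=1$. In both cases $\sigma(s_i)=\sigma_i$. Define
\[
\Phi_i(u):=\EW^u[e_{s_i}],\qquad\|u\|_i:=\max_{t\le s_i}\frac{[u](t)}{\sigma(t)}.
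\]
The function $\Phi_i$ is odd, and depends only on the restriction of $u$ to $[1,s_i]$.

Let $P_0$ be the Taylor polynomial of degree $p$ of $f$ at $0$. We say that $a$ is \emph{tuned up to level $i$} if there are odd polynomials $P_j(z)=\sum_{k\le p}c_{j,k}z^k$, starting with this $P_0$, such that for $0\le j\le i$
\begin{gather}
\big|\Phi_j(u)-P_j(u(s_j))\big|\le\sigma_j^p\,\ell_j^{-\kappa}\,(1+\|u\|_j)^{p+1}
\quad\text{for all states with }\|u\|_j\le\ell_j^\eta,\label{H1}\\
-c_{j,p}\in[\gamma/2,2\gamma],\qquad|c_{j,k}|\le(\ell_j^{2\eps}\sigma_j)^{p-k}\quad\text{for }k<p.\label{H2}
\end{gather}
Since $\Phi_0(u)=f(u(1))$ and $\sigma_0=R^{-1/2}$, condition \eqref{H1} for $j=0$ follows from Taylor's theorem.

The first proposition says that a disturbance of any size decays at least as it would in the linear urn, up to a constant factor.

\begin{proposition}\label{stab}
Let $a$ be tuned up to level $i$, and write $\ell=\ell_i$. Let $\bar T\le3\ell^{C_*}$ and $w=x\sigma+y$, where $x\ge\ell^\theta$ and $y\ge\vartheta_i$. Suppose that on $[1,\bar T]$ the state $u$ has a decomposition
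\begin{equation}\label{nearfar}
u=g+q*\hf,\qquad[g]\le w,\qquad|\hf|\le\ell^{-p}.
\end{equation}
Put $g_t:=u_t-q*(\hf(t+\cdot))$. Then with $\WS^u$-probability at least $1-\ell^{-2p}$,
\begin{equation}\label{stabbound}
[g_t](j)\lesssim w(t+j)+\ell^{\eps^4}\sigma(j)\qquad\text{for all }t\ge0,\ j\ge1\text{ with }t+j\le\bar T.
\end{equation}
\end{proposition}

Because only a constant factor is lost in \eqref{stabbound}, the error probability can be improved by repetition.

\begin{proposition}\label{tails}
Let $a$ be tuned up to level $i$.
\begin{enumerate}[label=(\alph*)]
\item If $\|u\|_{i+1}\le\ell_{i+1}^{\eta/2}$, then $\WS^u\big(\|u_{s_{i+1}-s_i}\|_i>\ell_i^\eta\big)\le\ell_i^{-N}$.
\item For every state $u$ and every $t\ge\ell_i^{C_*}$ we have $\WS^u\big(\|u_t\|_i>\ell_i^{2\theta}\big)\le\ell_i^{-N}$.
\end{enumerate}
\end{proposition}

These two propositions are proved by a joint induction. Proposition~\ref{stab} at level $i$ uses Proposition~\ref{tails} at levels below $i$, and Proposition~\ref{tails} at level $i$ uses Proposition~\ref{stab} at level $i$. The next result is the renormalisation step.

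\begin{proposition}\label{step}
Let $a$ be tuned up to level $i$. There is an odd polynomial $P_{i+1}$ of degree at most $p$, depending continuously on $(a,P_i)$, such that \eqref{H1} holds for $j=i+1$ and
\begin{equation}\label{flow}
|c_{i+1,k}-c_{i,k}|\lesssim\ell_i^{-\eps}(\ell_i^{2\eps}\sigma_i)^{p-k},\qquad k\le p.
\end{equation}
\end{proposition}

\begin{proposition}\label{tune}
There is a parameter $a^*$ which is tuned up to every level.
\end{proposition}

\section{Estimates for the linear urn}\label{secLinear}
In this section $w=x\sigma+y$ with arbitrary $x,y\ge0$. Then $w(j)$ is nonincreasing and $jw(j)$ is nondecreasing. Moreover,
\[
\sum_{k\le j}w(k)\lesssim jw(j),\qquad\sum_{k\le j}m(k)w(k)\lesssim jm(j)w(j),\qquad j\rho(j)m(j)\le1.
\]

\begin{lemma}\label{linear}
\begin{enumerate}[label=(\alph*)]
\item If $[h]\le mw$ on $[1,n]$, then $[q*h]\lesssim w$ on $[1,n]$.
\item If $[u]\le\sigma$ on $[1,n]$, then $|u-\mu*u|\lesssim m\sigma$ on $[1,n]$.
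\item If $|W_{t-k+1}+\cdots+W_t|\le k^{1/2}$ for $1\le k\le t$, then $\zeta(j):=\sum_{k=1}^tq_{t+j-k}W_k$ satisfies $[\zeta]\lesssim\sigma$.
\item If $|V_k|\le w(k)$ for $k\le t$ and $h(j):=\sum_{k=1}^t\mu_{t+j-k}V_k$, then $[q*h](j)\lesssim w(t+j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In $\sum_kq_{j-k}h(k)$, the terms with $k\le j/2$ contribute $O(\rho(j)jm(j)w(j))$. By \eqref{basic} the others contribute $O(w(j))$. For $j\ge2$ and $j_0=\lfloor j/2\rfloor$,
\[
\nabla(q*h)(j)=\sum_{k<j_0}(\nabla q_{j-k})h(k)+q_{j-j_0}h(j_0)+\sum_{k=0}^{j-j_0-1}q_k\nabla h(j-k),
\]
and the same estimates bound each of the three terms by $O(w(j)/j)$.

(b) We have
\[
(u-\mu*u)(j)=\bar\mu(j)u(j)+\sum_{k<j}\mu_k\big(u(j)-u(j-k)\big).
\]
For $k\le j/2$ use $|u(j)-u(j-k)|\lesssim k\sigma(j)/j$ and $\sum_{k\le j}k\mu_k\lesssim jm(j)$. For $k>j/2$ use $\mu_k\lesssim m(j)/j$ and $\sum_{k\le j}\sigma(k)\lesssim j\sigma(j)$.

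(c) Extend $W$ by zero to nonpositive times. Summation by parts gives
\[
[\zeta](j)\lesssim\sum_{k\ge1}\frac{\rho(j+k)}{j+k}\,k^{1/2}\le\sum_{n>j}\rho(n)n^{-1/2}\lesssim\sigma(j).
\]

(d) By \eqref{regular}, $[h](j)\lesssim\sum_{k\le t}\mu_{t+j-k}w(k)$. If $j\ge t$, this is $O(tw(t)m(j)/j)=O(m(j)w(j))$. If $j<t$, splitting the sum at $t/2$ gives $O(m(j)w(t))$. Thus $[h](j)\lesssim m(j)\min(w(j),w(t))$. Apply (a) once with $w$ and once with the constant function $w(t)$, and note that $\min(w(j),w(t))\le2w(t+j)$.
\end{proof}

The far part in \eqref{nearfar} is negligible in all the norms we use. Indeed, if $|\hf|\le\ell_i^{-p}$ and $k\le i$, then \eqref{basic} and $p\ge3$ give
\begin{equation}\label{farsmall}
\|q*\hf\|_k\lesssim\ell_i^{-p}\cdot\ell_i^{\alpha}\cdot\ell_i\cdot\ell_i^{1/2}\le\ell_i^{-1}.
\end{equation}

We also need a form of Azuma's inequality. Suppose that $(Y_t)$ is adapted, $|Y_t|\le b$ and $\EW[Y_t\mid\F_{t-s}]=0$. Splitting an interval $I$ into residue classes modulo $s$ gives
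\begin{equation}\label{azuma}
\WS\Big(\Big|\sum_{t\in I}Y_t\Big|>\lambda b\,(2s|I|)^{1/2}\Big)\le2s\,\mathrm e^{-\lambda^2/2}.
\end{equation}

\section{A maximum principle: Proof of Proposition \ref{stab}}\label{secStab}
We begin by showing that the averaged drift is restoring above the threshold $\vartheta_j$.

\begin{lemma}\label{sign}
Let $j\le i$, and let $u$ be a state with $\|u\|_j\le\ell_j^\eta$. If $j=0$, any state is allowed. Put $z=u(s_j)$. Then $|\Phi_j(u)|\lesssim(|z|+\vartheta_j)^p$. If $|z|\ge\vartheta_j$, then $\Phi_j(u)=-\varrho z$ with $|z|^{p-1}\lesssim\varrho\le1$.
\end{lemma}
\begin{proof}
Let $j\ge1$. As $\eta\ll\kappa$, the right-hand side of \eqref{H1} is at most $\sigma_j^p$. Hence \eqref{H2} gives
\[
\Phi_j(u)=c_{j,p}z^p+o\big((|z|+\vartheta_j)^p\big).
\]
Since $|z|\le\ell_j^\eta\sigma_j=o(1)$, both assertions follow.

For $j=0$ we have $\Phi_0(u)=f(z)$ and $\varrho=1-\varphi_a(z)/z\le1$. For $z$ in a small fixed neighbourhood of $0$, use Taylor's theorem and \eqref{H2}. Outside this neighbourhood, use $\varphi_0(z)/z<1$ and $a=o(1)$.
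\end{proof}

\subsection{Noise and drift}
For $\lambda\ge1$ let $\iota(\lambda)$ be the largest $j$ with $\ell_j\le\lambda$, and put $\iota(\lambda)=0$ if there is none. Then
\begin{equation}\label{iota}
s_{\iota(\lambda)}\le\lambda,\qquad\ell_{\iota(\lambda)}\ge\lambda^{1/2}.
\end{equation}
Set
\[
\Lambda:=\ell^{\eps^4},\qquad i_1:=\iota(\Lambda),\qquad i_2:=\iota(\ell^{\eps^2}).
\]
If $i_2=0$, put $t_0:=0$. Otherwise $i_2<i$, and we put $t_0:=\lceil2\ell_{i_2}^{C_*}\rceil$, which is at least $R$. By \eqref{order}, \eqref{basic} and $x\ge\ell^\theta$,
\begin{equation}\label{t0}
\Lambda\le\ell_{i_2}^{\eps},\qquad t_0\le\ell^\eps,\qquad w(t)\ge3t_0\quad\text{for }t\le2t_0.
\end{equation}

At time $t$ we average the drift at level
\[
j(t):=\min\{j\ge i_2:\vartheta_j\le w(t)\}.
\]
This is nondecreasing in $t$, and $j(t)\le i$ because $y\ge\vartheta_i$. We claim that
\begin{equation}\label{levels}
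j(t)>i_2\quad\Longrightarrow\quad w(t)\le\ell_k^{2\theta/3}\sigma_k\ \text{ for all }k\le j(t),\quad\text{and}\quad t\ge8\ell_{j(t)}.
\end{equation}
Indeed, for $j=j(t)$ we have $w(t)<\vartheta_{j-1}\le\ell_j^{2\theta/3}\sigma_j$, and $\vartheta_{j-1}\le\vartheta_k$ for $k<j$. As $x\ge\ell_j^\theta$, it follows that $\sigma(t)\le\ell_j^{-\theta/3}\sigma_j$, which forces $t\ge8\ell_j$. In particular $s_{j(t)}\le t/2$ whenever $t>t_0$ and $j(t)\ge1$.

For $t\ge s_k$ write
\[
f_t^k:=\EW[e_t\mid\F_{t-s_k}]=\Phi_k(u_{t-s_k}).
\]
We decompose $e=W+D$ as follows. For $t\le t_0$ put $W_t:=0$ and $D_t:=e_t$. For $t>t_0$ put
\begin{equation}\label{decomp}
D_t:=f_t^{j(t)},\qquad W_t:=(e_t-f_t^{i_1})+\sum_{k=i_1}^{j(t)-1}(f_t^k-f_t^{k+1}).
\end{equation}
Call a time $t$ \emph{$k$-typical} if $t\ge s_k$ and $\|u_{t-s_k}\|_k\le\ell_k^{\eta/2}$. Let $Y_t^k:=f_t^k-f_t^{k+1}$ if $t$ is $(k+1)$-typical, and $Y_t^k:=0$ otherwise.

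Let $\G$ be the event that the following statements hold, for all intervals $I\subset(t_0,\bar T]$:
\begin{enumerate}[label=(G\arabic*)]
\item $\big|\sum_{t\in I}(e_t-f_t^{i_1})\big|\le\frac12\Lambda|I|^{1/2}$;
\item $\big|\sum_{t\in I}Y_t^k\big|\le\ell_k^{-\nu/2}|I|^{1/2}$ for $i_1\le k<i$;
\item if $i_2\ge1$, then each $t\in(t_0,\bar T]$ is $k$-typical for $i_1\le k\le i_2$.
\end{enumerate}

\begin{lemma}\label{good}
We have $\WS^u(\G)\ge1-\ell^{-2p}$.
\end{lemma}
\begin{proof}
There are $O(\ell^{2C_*+1})$ choices of interval and level. For all $k\ge i_1$ we have $\ell_k\ge\ell^{\eps^4/2}$. By the choice of $N$ it is therefore enough to bound each single failure probability by $O(\ell_k^{-N})$ for some $k\ge i_1$, or by a quantity which decays faster than every power of $\ell$.

For (G1) use \eqref{azuma} with $s_{i_1}\le\Lambda$ and $\lambda=\Lambda^{1/4}$. For (G3) use Proposition~\ref{tails}(b), noting that $t-s_k\ge\ell_k^{C_*}$.

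For (G2), observe that $|Y_t^k|\le6$ and $\EW[Y_t^k\mid\F_{t-s_{k+1}}]=0$. By Proposition~\ref{tails}(a) and Lemma~\ref{sign}, we have $|Y_t^k|\le b_k:=C(\ell_k^\eta\sigma_k)^p$ outside an event of conditional probability at most $\ell_k^{-N}$. Replace $Y_t^k$ by $0$ when it exceeds $b_k$ in modulus, and recentre it given $\F_{t-s_{k+1}}$. The events on which a replacement occurs are covered by the union bound above. Recentring changes any sum by at most $6\bar T\ell_k^{-N}=o(\ell_k^{-\nu/2})$. Now apply \eqref{azuma} with $\lambda=\ell_k^{\nu/8}$. This suffices, since by \eqref{basic}
\[
\lambda b_ks_{k+1}^{1/2}\lesssim\ell_k^{\nu/8+p\eta+\theta-\nu}=o(\ell_k^{-\nu/2}).\qedhere
\]
\end{proof}

\subsection{The barrier}
The rest of the proof is deterministic and takes place on $\G$. Define
\[
v_t:=(q*\hf)(t)+\sum_{k=1}^{t-1}q_{t-k}D_k,\qquad V_t:=v_t+D_t.
\]
Then
\begin{equation}\label{veq}
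v=\mu*V+\hf,\qquad X=g+q*W+V.
\end{equation}
Continuing the three summands of $X$ by the linear recursion, we obtain
\begin{equation}\label{gt}
g_t(j)=g(t+j)+\sum_{k=1}^tq_{t+j-k}W_k+(q*h_t^V)(j),\qquad h^V_t(j):=\sum_{k=1}^t\mu_{t+j-k}V_k.
\end{equation}

Let $\psi:=q*(m\sigma)$. Then $\mu*\psi\le\psi$. Also $\psi\asymp\sigma$: the upper bound is Lemma~\ref{linear}(a), and the lower bound follows from \eqref{basic} because $m\sigma$ is nonincreasing. Fix a constant $K\ge1$ such that
\[
b:=K(x\psi+y)\ge21w.
\]
We prove the following by induction on $T\le\bar T$:
\begin{enumerate}[label=(I\arabic*)]
\item $|V_T|\le b(T)-\ell^{-p}$;
\item if $T>t_0$ and $j(T)\ge1$, then $T$ is $k$-typical for $i_1\le k\le j(T)$;
\item if $T>t_0$, then $|D_T|\lesssim w(T)^p$.
\end{enumerate}
For $T\le t_0$ we have $|V_T|=|X_T-g(T)|\le2w(T)$ by \eqref{t0}, which gives (I1). Now let $T>t_0$, and assume (I1)--(I3) at all earlier times. Write $j=j(T)$, $s=s_j$ and $z=u_{T-s}(s)$.

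\smallskip
a) \emph{Typicality.} The sets $\{t:j(t)>k\}$ are intervals. Hence \eqref{decomp}, (I2), (G1) and (G2) give
\begin{equation}\label{Wsum}
\Big|\sum_{t\in I}W_t\Big|\le\Lambda|I|^{1/2}
\end{equation}
for all intervals $I\subset[1,T-1]$. Together with (I1), \eqref{gt} and Lemma~\ref{linear}(c),(d), this proves \eqref{stabbound} for all $t<T$.

If $j>i_2$ and $i_2\le k\le j$, then \eqref{stabbound}, \eqref{farsmall}, \eqref{t0} and \eqref{levels} yield
\[
\|u_{T-s_k}\|_k\lesssim\frac{w(T)}{\sigma_k}+\Lambda+1\lesssim\ell_k^\theta.
\]
So $T$ is $k$-typical. The remaining cases of (I2) are covered by (G3). In particular, Lemma~\ref{sign} applies to $D_T=\Phi_j(u_{T-s})$.

\smallskip
b) \emph{Comparison of $z$ and $v_T$.} By \eqref{curve},
\[
z-v_T=g(T)+\sum_{k\le T-s}q_{T-k}W_k-\sum_{T-s<k<T}q_{T-k}D_k.
\]
The first term is at most $w(T)$ in modulus. By Lemma~\ref{linear}(c), the second is $O(\Lambda\sigma_j)$, and thus at most $\vartheta_j\le w(T)$.

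The last sum is empty if $j=0$. Otherwise $s\le T/2$. Terms with $k\le t_0$ then occur only if $T\le2t_0$, and contribute at most $3t_0\le w(T)$. For the other terms we have $|D_k|\lesssim(\ell_j^\eta\sigma_j)^p$. If $j=i_2$, this follows from (G3) and Lemma~\ref{sign}. If $j>i_2$, it follows from (I3) and \eqref{levels}. By \eqref{basic} these terms contribute
\[
O\big(\ell_j^{1/2}\sigma_j\cdot\ell_j^{p\eta-1/2-\nu}\big)=o(\sigma_j).
\]
Altogether,
\begin{equation}\label{zv}
|z-v_T|\le4w(T).
\end{equation}

\smallskip
c) \emph{The maximum principle.} From \eqref{veq}, (I1) and $\mu*\psi\le\psi$ we get
\[
|v_T|\le Kx\psi(T)+(Ky-\ell^{-p})+\ell^{-p}=b(T).
\]
Thus $|z|\le b(T)+4w(T)$. Lemma~\ref{sign} now gives (I3), with a constant that does not change during the induction.

If $|v_T|<8w(T)$, then $|z|\le12w(T)$, and $|D_T|\le\max(|z|,\vartheta_j)\le12w(T)$ by Lemma~\ref{sign}. Hence $|V_T|\le20w(T)\le b(T)-\ell^{-p}$.

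If $|v_T|\ge8w(T)$, then $|z|\ge w(T)\ge\vartheta_j$. So $D_T=-\varrho z$ with $\vartheta_i^{p-1}\lesssim\varrho\le1$, and by \eqref{zv}
\[
|V_T|=\big|(1-\varrho)v_T+\varrho(v_T-z)\big|\le|v_T|-\tfrac12\varrho|v_T|\le b(T)-\ell^{-p}.
\]
In the last step we used $\varrho|v_T|\gtrsim\vartheta_i^p\ge\ell^{-p/2}$.

This proves (I1) and completes the induction. Part a) now gives \eqref{stabbound} for all $t<\bar T$, and Proposition~\ref{stab} is proved.\qed

\section{Recovery from large fluctuations: Proof of Proposition \ref{tails}}\label{secTails}
Write $\ell=\ell_i$. In case (a) put $T=s_{i+1}-s_i$. In case (b) the Markov property allows us to assume that the time in question is $T=\lceil\ell^{C_*}\rceil$. Put $\bar T=T+s_i$.

For $t\le T$ let $\Gamma_t$ be the least $x\ge\ell^\theta$ such that $u_t$ has a decomposition \eqref{nearfar} on $[1,\bar T-t]$ with $w=x(\sigma+\sigma_i)$. By \eqref{farsmall},
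\begin{equation}\label{gauge}
\|u_t\|_i\le3\Gamma_t.
\end{equation}
We record three properties of $\Gamma$.

\smallskip
a) \emph{We always have $\Gamma_{t+1}\lesssim\Gamma_t$.} Indeed, if we shift $\hf$ by one step, then the part $g$ of the decomposition of $u_t$ becomes $j\mapsto g(j+1)+q_j(X_{t+1}-g(1))$. Moreover $[q](j)\lesssim\rho(j)\le\sigma(j)$ for $j\ge1$.

\smallskip
b) \emph{There is a constant $K_0$ such that, given $\F_t$, with probability at least $1-\ell^{-2p}$ we have $\Gamma_{t'}\le K_0\Gamma_t$ for all $t'\in[t,T]$.} This is Proposition~\ref{stab} with $x=\Gamma_t$ and $y=\Gamma_t\sigma_i$.

\smallskip
c) Put $\tau:=\lceil\ell^{1+(p+1)/\alpha}\rceil$ and $t_1:=\lceil\ell\tau^{2/\Delta}\rceil\le\ell^{C_*-1}$. \emph{If $t+t_1\le T$, then, given $\F_t$, with probability at least $1-\ell^{-2p}$ we have $\Gamma_{t+t_1}=\ell^\theta$.}

To see this, let $\hf$ be the part of the field of $u_t$ on $(\tau,\infty)$. Then $|\hf|\le2\bar\mu(\tau)\le\ell^{-p}$. The curve $g$ of the remaining part satisfies $|g|\le2$, so $[g](j)\lesssim\tau$ for $j\le3\tau$. For $j>3\tau$, \eqref{regular} gives $[g](j)\lesssim\tau\rho(j)$. Thus $[g]\le\tau^2\sigma$. Apply Proposition~\ref{stab} with $w=\tau^2\sigma+\vartheta_i$. Since $\tau^2\sigma(t_1)\le\sigma_i$, it yields $[g_{t_1}]\lesssim\ell^{3\eps}(\sigma+\sigma_i)$, which proves the claim.

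\smallskip
Now divide $[0,T]$ into successive attempts. An attempt which starts at time $t$ ends at the first $t'$ with $\Gamma_{t'}>K_0\Gamma_t$, and at the latest at time $\min(t+t_1,T)$. It \emph{fails} if the bound $K_0\Gamma_t$ is exceeded, or if it ends at $t+t_1$ with $\Gamma_{t+t_1}>\ell^\theta$.

By b) and c), each attempt fails with conditional probability at most $\ell^{-1}$. Let $J:=\lceil N+C_*+1\rceil$. There are at most $T$ attempts, so the probability that $J$ consecutive ones fail is at most $T\ell^{-J}\le\ell^{-N}$. Assume that this does not happen.

By a), $\Gamma$ grows by at most a constant factor $K_1$ during any attempt. After a successful attempt of length $t_1$ it equals $\ell^\theta$. Every successful attempt, except possibly the last one, has this length. Hence $\Gamma_T\le K_1^J\Gamma_0$. In case (a) we have $\Gamma_0\le\ell_{i+1}^{\eta/2}$. In case (b) we have $T>Jt_1$, so one of the first $J$ attempts succeeds and has length $t_1$. Thus $\Gamma_T\le K_1^J\ell^\theta$. Both assertions now follow from \eqref{gauge}, because $K_1^J$ does not depend on $R$.\qed

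\medskip
We deduce that the urn forgets its initial state at a polynomial rate.

\begin{corollary}\label{mix}
Let $a$ be tuned up to level $j$. Run two urns $(X,M)$ and $(X',M')$ from arbitrary states, with the same variables $U_t$. Then
\[
\EW|M_t-M_t'|+\WS(X_t\ne X_t')\lesssim\ell_j^{-\Delta/2}\qquad\text{for }t\ge2\ell_j^{C_*}.
\]
\end{corollary}
\begin{proof}
For any initial state, \eqref{curve} gives
\[
\EW[M_t]=\EW[u_{t-s_j}(s_j)]+\sum_{k=1}^{s_j-1}q_k\EW[\Phi_j(u_{t-k-s_j})].
\]
By Proposition~\ref{tails}(b), Lemma~\ref{sign} and \eqref{basic}, this is $O(\ell_j^{2\theta}\sigma_j)=O(\ell_j^{-\Delta/2})$. As $\varphi_a$ is nondecreasing, $M_t$ and $M'_t$ lie between the values $M_t^-$ and $M_t^+$ obtained from the fields $-2\bar\mu$ and $2\bar\mu$. Hence $\EW|M_t-M'_t|\le\EW[M_t^+]-\EW[M_t^-]$. Finally, $\WS(X_t\neq X'_t)\lesssim\EW|M_t-M'_t|$.
\end{proof}

\section{The renormalisation step: Proof of Proposition \ref{step}}\label{secStep}
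Throughout this section
\[
\ell:=\ell_i,\qquad L:=\ell_{i+1},\qquad s:=s_i,\qquad t:=L-s\ge L/2.
\]
Fix a state $u$ with $x:=\|u\|_{i+1}\le L^\eta$. We run the urn from $u$ and, with the same variables $U_k$, from the state $0$. Quantities of the second urn carry a prime. By \eqref{curve},
\[
u_t=u(t+\cdot)+\zeta,\qquad u'_t=\zeta',\qquad\text{where }\zeta(j):=\sum_{k=1}^tq_{t+j-k}e_k.
\]
The Markov property gives
\begin{equation}\label{markov}
\Phi_{i+1}(u)=\EW\big[\Phi_i(u(t+\cdot)+\zeta)\big].
\end{equation}
We will replace $\zeta$ by $\zeta'$ and $u(t+\cdot)$ by the constant $u(L)$, and then expand in this constant.

\subsection{Coupling the fluctuations}
Apply Section~\ref{secStab} to both urns, with $\bar T=L$, $\hf=0$ and $w=L^\eta\sigma+\vartheta_i$. Note that $w\le2L^\eta\sigma$ on $[1,L]$. Let $\G^*$ be the intersection of the two good events, so that $\WS(\G^*)\ge1-2\ell^{-2p}$.

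\begin{lemma}\label{coupling}
On $\G^*$ we have $\|\zeta\|_i\le\ell^\eps$ and $\|\zeta'\|_i\le\ell^\eps$. There is a $\kappa_1>0$, depending only on $\alpha$, such that
\[
\WS\big(\|\zeta-\zeta'\|_i>L^{-\kappa_1}\big)\lesssim L^{-\kappa_1}.
\]
\end{lemma}
Since $\kappa_1$ depends only on $\alpha$, we may assume $\kappa\ll\kappa_1$ in \eqref{order}.

\begin{proof}
a) Let $T_0:=\lfloor L^{1/4}\rfloor\ge t_0$. The terms with $k\le T_0$ contribute $O(T_0\rho(L)/\sigma_i)=O(L^{-1/4})$ to each of the three norms. For intervals $I\subset(T_0,L]$, (I3) and the Cauchy--Schwarz inequality give on $\G^*$
\begin{equation}\label{Dsum}
\sum_{k\in I}|D_k|\lesssim L^{p\eta}|I|^{1/2}\Big(\sum_{k>T_0}k^{-1-2\nu}\Big)^{1/2}\lesssim L^{-\nu/5}|I|^{1/2}.
\end{equation}
Together with \eqref{Wsum} and Lemma~\ref{linear}(c), this yields $\|\zeta\|_i\lesssim\Lambda$. The same holds for $\zeta'$, which proves the first assertion.

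\smallskip
b) Put $\chi_1:=1/(8C_*)$ and $\chi:=\chi_1\Delta/4$. We claim that
\begin{equation}\label{de}
\EW\big[(e_k-e_k')^2\big]\lesssim\EW|M_k-M'_k|\lesssim L^{-\chi},\qquad T_0<k\le L.
\end{equation}
The first inequality holds by the construction of the coupling. If $R\le L^{\chi_1}$, the second follows from Corollary~\ref{mix} at level $\iota(L^{\chi_1})\le i$, together with \eqref{iota}. If $R>L^{\chi_1}$, it follows from \eqref{stabbound}, which gives $|M_k|+|M'_k|\lesssim L^\eta R^{-1/2}$ on $\G^*$.

\smallskip
c) Let $i_3:=\iota(L^{\chi/2})$, so that $i_2\le i_3\le i$. For $k>T_0$ we have $j(k)\ge i_3$. This is trivial if $i_3=0$. Otherwise $R\le\ell_{i_3}\le L^{\chi/2}$, and hence $w(k)\le2L^\eta\sigma(T_0)<\vartheta_{i_3-1}$. On $\G^*$ we can therefore write, by (I2),
\[
f_k^{i_3}=D_k+\sum_{n=i_3}^{j(k)-1}Y_k^n.
\]
By (G2), \eqref{iota} and \eqref{Dsum}, we get on $\G^*$, for both urns and all $I\subset(T_0,L]$,
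\[
\Big|\sum_{k\in I}f_k^{i_3}\Big|\lesssim(L^{-\chi\nu/8}+L^{-\nu/5})|I|^{1/2}.
\]
Outside $\G^*$ these sums are at most $3L$ in modulus.

The variables $(e_k-e'_k)-\EW[e_k-e'_k\mid\F_{k-s_{i_3}}]$ are orthogonal when their indices differ by at least $s_{i_3}$, and $s_{i_3}\le L^{\chi/2}$. By \eqref{de}, their sum over $I$ has second moment $O(L^{-\chi/2}|I|)$. Thus, for some $\kappa_1\in(0,\frac18)$ depending only on $\alpha$,
\begin{equation}\label{desum}
\EW\Big[\Big(\sum_{k\in I}(e_k-e'_k)\Big)^2\Big]\lesssim L^{-6\kappa_1}|I|,\qquad I\subset(T_0,L].
\end{equation}

\smallskip
d) Put
\[
\Xi:=\max_{1\le n\le t-T_0}n^{-1/2}\Big|\sum_{k=t-n+1}^t(e_k-e'_k)\Big|.
\]
Each sum with $n\le2^d$ splits into at most $d+1$ dyadic blocks of different lengths, counted backwards from $t$. For each length, bound the largest squared block sum by the sum of the squares of all these block sums. By \eqref{desum}, the largest modulus of a sum with $n\le2^d$ then has second moment $O((d+1)^22^dL^{-6\kappa_1})$. Consequently $\EW[\Xi^2]\lesssim L^{-6\kappa_1}(\log L)^3$. By a) and Lemma~\ref{linear}(c), $\|\zeta-\zeta'\|_i\lesssim\Xi+L^{-1/4}$. Markov's inequality finishes the proof.
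\end{proof}

\subsection{Smoothness of the remainder}
Put
\[
\Psi(\tilde u):=\Phi_i(\tilde u)-P_i(\tilde u(s)),\qquad\omega:=\sigma_i^p\,\ell^{-\kappa+3(p+1)\eps}.
\]
The function $\Psi$ is odd, and it is $O(1)$ on the set of all states. Condition \eqref{H1} only bounds its size. The next lemma bounds its derivatives with almost no loss.

\begin{lemma}\label{smooth}
Let $\tilde u$ be a state with $\|\tilde u\|_i\le\ell^{2\eps}$ whose field is bounded in modulus by $\frac32\bar\mu$. Let $\|g\|_i\le1$. Then $F(z):=\Psi(\tilde u+zg)$ is well defined for $|z|\le1$, and $|F^{(k)}(z)|\lesssim\omega$ for $0\le k\le p+1$.
\end{lemma}
\begin{proof}
Let $h$ be the field of $g$ on $[1,s]$. Lemma~\ref{linear}(b) gives $|h(j)|\lesssim m(j)\sigma(j)=\br j^{-1/2}$. Thus $|h|\le\frac12\bar\mu$, so $\tilde u+zg$ agrees with a state on $[1,s]$. Also $\sum_{j\le s}h(j)^2\lesssim\log\ell$. By \eqref{H1}, $|F|\lesssim\sigma_i^p\ell^{-\kappa+2(p+1)\eps}$.

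Let $M_j$ denote the averages for the initial state $\tilde u$, viewed as functions of the colours. Then
\[
\Phi_i(\tilde u+zg)=\sum_{X\in\{-1,1\}^{s-1}}\pi_z(X)\,f(M_s+zh(s)),\qquad
\pi_z(X):=\prod_{j<s}\frac{1+X_j\varphi_a(M_j+zh(j))}2.
\]
The factors of $\pi_z$ are bounded away from $0$. Under $\pi_z$, the derivative $\partial_z\log\pi_z$ is a sum of martingale differences of size $O(|h(j)|)$. For $k\ge2$ we have $|\partial_z^k\log\pi_z|\lesssim\sum_j|h(j)|^k\lesssim(\log\ell)^{k/2}$. Let $n:=\lceil2p/\eps\rceil$. Since $P_i$ has degree less than $n$, the chain rule and Azuma's inequality give $|F^{(n)}|\lesssim(\log\ell)^{n/2}$.

Now apply the Landau--Kolmogorov inequality on $[-1,1]$,
\[
\sup|F^{(k)}|\le C_n\big(d^{-k}\sup|F|+d^{n-k}\sup|F^{(n)}|\big),\qquad0<d\le1,
\]
with $d=\ell^{-\eps}$. The lemma follows because $d^n(\log\ell)^{n/2}\lesssim\ell^{-p}\le\sigma_i^p\ell^{-\kappa}$.
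\end{proof}

\subsection{The new polynomial}
For $|z|\le\sigma_i$ define
\[
G(z):=\EW\big[\Psi(\zeta'+z);\ \|\zeta'\|_i\le\ell^\eps\big],
\]
where $z$ also denotes the constant curve. The field of $\zeta'$ is bounded in modulus by $\bar\mu$, and the constant curve $\sigma_i$ has norm $1$. So Lemma~\ref{smooth} gives
\begin{equation}\label{Gder}
|G^{(k)}(z)|\lesssim\omega\,\sigma_i^{-k},\qquad k\le p+1.
\end{equation}
Let $Q$ be the Taylor polynomial of degree $p$ of $G$ at $0$, and set
\begin{equation}\label{newP}
P_{i+1}(z):=\EW\big[P_i(z+\zeta'(s))\big]+Q(z).
\end{equation}
This polynomial does not depend on $u$. It is odd because $\zeta'$ has a symmetric law. The curve $\zeta'$ is a function of $X'_1,\ldots,X'_t$ which does not involve $a$. Hence the expectations are finite sums, and $P_{i+1}$ is continuous in $(a,P_i)$. Lemma~\ref{coupling} and $|\zeta'|\le1$ give $\EW[|\zeta'(s)|^k]\lesssim(\ell^\eps\sigma_i)^k$ for $k\le p$. Expanding \eqref{newP} and using \eqref{H2} and \eqref{Gder}, we obtain \eqref{flow}.

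It remains to prove \eqref{H1} at level $i+1$. Put
\[
r:=\frac{\sigma_{i+1}}{\sigma_i}=\Big(\frac\ell L\Big)^\Delta,\qquad \bar u:=u(L),\qquad\mathcal E:=\sigma_{i+1}^pL^{-\kappa}(1+x)^{p+1}.
\]
We have $\omega=\sigma_{i+1}^pL^{-\kappa}\cdot r^{-p}(L/\ell)^\kappa\ell^{3(p+1)\eps}$. Since $(p-1)\Delta<1$, the order of the choices in \eqref{order} ensures that
\begin{equation}\label{errors}
\omega(xr)^{p+1}+\omega xr\frac\ell L+\sigma_i^pL^{p\eta-\kappa_1}+\ell^{-2p}=o(\mathcal E).
\end{equation}
Indeed, the first two terms gain the factors $(\ell/L)^{\Delta-\kappa}$ and $(\ell/L)^{1-(p-1)\Delta-\kappa}$, which outweigh $\ell^{3(p+1)\eps}$. From $\|u\|_{i+1}=x$ and $t\ge L/2$ we also have
\begin{equation}\label{slow}
|\bar u|\le xr\sigma_i,\qquad\|u(t+\cdot)\|_i\lesssim xr,\qquad\|u(t+\cdot)-\bar u\|_i\lesssim xr\frac\ell L.
\end{equation}
By \eqref{markov} and \eqref{newP},
\[
\Phi_{i+1}(u)-P_{i+1}(\bar u)=\EW\big[P_i(\bar u+\zeta(s))-P_i(\bar u+\zeta'(s))\big]+\big(\EW[\Psi(u_t)]-Q(\bar u)\big).
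\]
On $\G^*$ both arguments of $P_i$ are $O(L^\eta\sigma_i)$. By \eqref{H2} and Lemma~\ref{coupling}, the first expectation is therefore $O(\sigma_i^pL^{p\eta-\kappa_1}+\ell^{-2p})$. For the second term we distinguish two cases.

\smallskip
\emph{Case $xr\le1$.} On $\G^*$ both $\Psi(u_t)$ and $\Psi(\zeta'+\bar u)$ are $O(\omega)$, by \eqref{H1}. If in addition $\|\zeta-\zeta'\|_i\le L^{-\kappa_1}$, then
\[
\|u_t-(\zeta'+\bar u)\|_i\lesssim xr\frac\ell L+L^{-\kappa_1}=o(1).
\]
Apply Lemma~\ref{smooth} with $\tilde u=\zeta'+\bar u$, taking for $g$ the normalised difference $u_t-\tilde u$. Together with Lemma~\ref{coupling} this gives
\[
\big|\EW[\Psi(u_t)]-G(\bar u)\big|\lesssim\omega xr\frac\ell L+\omega L^{-\kappa_1}+\ell^{-2p}.
\]
Moreover, $|G(\bar u)-Q(\bar u)|\lesssim\omega(xr)^{p+1}$ by \eqref{Gder} and \eqref{slow}.

\smallskip
\emph{Case $xr>1$.} We have $xr\le\ell^\eta(L/\ell)^{\eta-\Delta}=o(\ell^\eta)$. On $\G^*$ it follows that $\|u_t\|_i\le Cxr+\ell^\eps\le\ell^\eta$. Hence \eqref{H1} and \eqref{Gder} give
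\[
\EW|\Psi(u_t)|+|Q(\bar u)|\lesssim\omega(xr)^{p+1}+\ell^{-2p}.
\]

In both cases \eqref{errors} and $\omega\le\sigma_i^p$ show that $|\Phi_{i+1}(u)-P_{i+1}(\bar u)|=o(\mathcal E)$. This proves Proposition~\ref{step}.\qed

\section{The critical parameter: Proof of Proposition \ref{tune}}\label{secTune}
Construct the polynomials $P_i$ by \eqref{newP} for as long as $a$ remains tuned. Put
\[
z_i(a):=\big(c_{i,k}\,(\ell_i^{2\eps}\sigma_i)^{k-p}\big)_{k=1,3,\ldots,p-2},
\]
and use the maximum norm on $\R^{(p-1)/2}$. Since $c_{0,k}=a_k$, the map $z_0$ is a linear bijection. Define
\[
\mathcal A_0:=\{a:|z_0(a)|\le1\},\qquad\mathcal A_{i+1}:=\{a\in\mathcal A_i:|z_{i+1}(a)|\le1\}.
\]
By \eqref{flow}, the total change of the leading coefficient is $O(\sum_i\ell_i^{-\eps})=o(1)$. Thus the first condition in \eqref{H2} is automatic. By induction and Proposition~\ref{step}, the set $\mathcal A_i$ is compact, its elements are tuned up to level $i$, and $z_{i+1}$ is continuous on it.

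Let $\Theta_i$ be the diagonal matrix with entries
\[
\Big(\frac{\ell_{i+1}^{2\eps}\sigma_{i+1}}{\ell_i^{2\eps}\sigma_i}\Big)^{p-k}\in(0,\tfrac12].
\]
By \eqref{flow}, the function $E_i:=z_i-\Theta_iz_{i+1}$ satisfies $|E_i|\le\frac12$ on $\mathcal A_i$. By Tietze's theorem it has a continuous extension to $\mathcal A_0$ with the same bound; if $\mathcal A_i$ is empty, take $E_i=0$. The functions
\[
Z_i:=\sum_{n\ge i}\Theta_i\cdots\Theta_{n-1}E_n
\]
are continuous on $\mathcal A_0$, and satisfy $|Z_i|\le1$ and $Z_i=E_i+\Theta_iZ_{i+1}$.

By Brouwer's theorem, applied to $z_0^{-1}\circ Z_0$, there is an $a^*\in\mathcal A_0$ with $z_0(a^*)=Z_0(a^*)$. Suppose that $a^*\in\mathcal A_i$ and $z_i(a^*)=Z_i(a^*)$. Comparing the two recursions gives $z_{i+1}(a^*)=Z_{i+1}(a^*)$, and hence $a^*\in\mathcal A_{i+1}$. So $a^*$ belongs to every $\mathcal A_i$.\qed

\section{Convergence to fractional Brownian motion: Proof of Theorem \ref{mainth}}\label{secCLT}
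Take $a^*$ from Proposition~\ref{tune}. The bound on $a^*_k$ follows from \eqref{H2} with $j=0$.

\subsection{Uniqueness}
The function $\varphi(M_0)$ is continuous on the compact space of pasts. So a stationary law satisfying \eqref{model} exists, by the Krylov--Bogoliubov argument. Given two laws satisfying \eqref{model}, sample their pasts up to time $-n$, and continue them with the same variables $U_t$. By Corollary~\ref{mix}, the two sequences agree on any fixed finite set with probability tending to $1$ as $n\to\infty$. Hence the laws coincide. Uniqueness implies ergodicity and symmetry, and (A) is proved.

\subsection{Martingale approximation}
We now work with the stationary sequence and its natural filtration, again denoted by $(\F_t)$. Let $u_t$ be the state generated by the past up to time $t$, and write $\|\cdot\|$ for the $L^2$-norm of random variables. The bound of Proposition~\ref{tails}(b) holds for $u_t$ at all levels.

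For $s_i\le n<s_{i+1}$, Lemma~\ref{sign} gives
\begin{equation}\label{decay}
\big\|\EW[e_n\mid\F_0]\big\|\le\|\Phi_i(u_{n-s_i})\|\lesssim(\ell_i^{2\theta}\sigma_i)^p+\ell_i^{-N/2}\lesssim\br n^{-1/2-\nu/2}.
\end{equation}
Let $\Pi_k:=\EW[\,\cdot\mid\F_k]-\EW[\,\cdot\mid\F_{k-1}]$. By \eqref{decay} we have $e_t=\sum_{k\le t}\Pi_ke_t$. Stationarity and orthogonality give $\sum_{k\ge n}\|\Pi_0e_k\|^2=\|\EW[e_n\mid\F_0]\|^2$. Applying the Cauchy--Schwarz inequality on dyadic blocks, we obtain Hannan's condition in the form
\begin{equation}\label{hannan}
\sum_{n\ge1}\|\Pi_0e_n\|\lesssim\sum_{k\ge0}2^{k/2}\br{2^k}^{-1/2-\nu/2}\lesssim R^{-\nu/2}.
\end{equation}
Thus $d_k:=\sum_{n\ge0}\Pi_ke_{k+n}$ is a stationary ergodic sequence of martingale differences. Put $\varsigma:=\|d_0\|$. We have $\Pi_0e_0=X_0-\varphi(M_0)$, and $\|M_0\|=o(1)$ by Proposition~\ref{tails}(b) at level $0$. Together with \eqref{hannan}, this gives $|\varsigma-1|\le\delta$ for large $R$.

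From now on $R$ is fixed, and constants may depend on it. Let $(\lambda_k)_{k\in\Z}$ be square summable, with Euclidean norm $|\lambda|_2$. For each fixed $n$ the variables $\Pi_ke_{k+n}$, $k\in\Z$, are orthogonal. Therefore
\begin{equation}\label{approx}
\Big\|\sum_k\lambda_ke_k\Big\|\le C|\lambda|_2,\qquad
\Big\|\sum_k\lambda_k(e_k-d_k)\Big\|\le\sum_{n\ge0}|\lambda_{\cdot+n}-\lambda|_2\,\|\Pi_0e_n\|.
\end{equation}
By \eqref{curve}, $X_t=u_{t-s_i}(s_i)+\sum_{k=0}^{s_i-1}q_ke_{t-k}$. The first term tends to $0$ in $L^2$ as $i\to\infty$, and $q$ is square summable. Hence, for integer $n$,
\[
S_n=\sum_{k\in\Z}\lambda_k^{(n)}e_k,\qquad\lambda_k^{(n)}:=\sum_{t=1}^nq_{t-k}.
\]
As $q_n\sim c_\mu n^{\alpha-1}$, for fixed $t\ge0$ we have
\begin{equation}\label{kernel}
n^{-\alpha}\lambda^{(\lfloor nt\rfloor)}_{\lceil nv\rceil}\longrightarrow\frac{c_\mu}\alpha\big((t-v)_+^\alpha-(-v)_+^\alpha\big).
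\end{equation}
The convergence is locally uniform in $v$. It also holds in $L^2(\mathrm dv)$, because the left-hand side is at most $C(1+|v|)^{\alpha-1}$. In particular $|\lambda^{(n)}|_2\le Cn^H$. On the other hand, $|\lambda^{(n)}_{\cdot+j}-\lambda^{(n)}|_2\le2j|q|_2$. By \eqref{hannan}, \eqref{approx} and dominated convergence,
\begin{equation}\label{martapprox}
n^{-H}\Big\|S_n-\sum_k\lambda_k^{(n)}d_k\Big\|\longrightarrow0.
\end{equation}
Together with \eqref{kernel}, this proves the convergence of the variances.

\subsection{Functional convergence}
Consider a linear combination of finitely many variables $n^{-H}S_{\lfloor nt\rfloor}$. By \eqref{martapprox} and \eqref{kernel}, up to an arbitrarily small error in $L^2$ it equals
\[
n^{-1/2}\sum_{|k|\le Kn}\phi(k/n)\,d_k
\]
for large $K$ and $n$. Here $\phi$ is the corresponding linear combination of the continuous kernels in \eqref{kernel}. The summands satisfy the Lindeberg condition. The ergodic theorem gives
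\[
\frac1n\sum_{|k|\le Kn}\phi(k/n)^2\,\EW[d_k^2\mid\F_{k-1}]\longrightarrow\varsigma^2\int_{-K}^K\phi(v)^2\,\mathrm dv.
\]
The martingale central limit theorem \cite[Corollary~3.1]{HH} now yields the convergence of the finite dimensional distributions in \eqref{limit}.

Finally, \eqref{approx} gives $\EW[S_n^2]\le Cn^{2H}$. By stationarity and linear interpolation,
\[
\EW\big[(n^{-H}S_{nt}-n^{-H}S_{nt'})^2\big]\le C|t-t'|^{2H}\qquad\text{for all }t,t'\ge0.
\]
Since $2H>1$, Kolmogorov's criterion gives tightness. The limit in \eqref{limit} is a positive multiple of fractional Brownian motion in its Mandelbrot--Van Ness representation. This proves Theorem~\ref{mainth}.\qed

\section{The logistic urn: Proof of Corollary \ref{logistic}}\label{secLogistic}

\begin{lemma}\label{kernelex}
The measure \eqref{example} is $(A,R)$-regular, with $A$ depending only on $\alpha$.
\end{lemma}
\begin{proof}
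In this proof all constants depend only on $\alpha$. We have
\[
\mu_n=\alpha R^\alpha\int_{n-1}^n(R+v)^{-1-\alpha}\,\mathrm dv.
\]
This gives the conditions on $\mu_n$ in \eqref{regular}. As the integrand is a Laplace transform, it also shows that $\mu_n=\int_{[0,1]}v^{n-1}\,\pi(\mathrm dv)$ for a finite measure $\pi$.

We use the following criterion \cite[Theorem~1]{LP}. A sequence is the moment sequence of a finite measure on $[0,1]$ if and only if its generating function is analytic on $\mathbb C\setminus[1,\infty)$, is nonnegative on $(-\infty,1)$, and has nonnegative imaginary part in the upper half plane. The generating function $\hat\mu(z)=\int z(1-vz)^{-1}\pi(\mathrm dv)$ preserves the upper half plane and is smaller than $1$ on $(-\infty,1)$. So the criterion applies to $\hat q=1/(1-\hat\mu)$, and $q_n=\int_{[0,1]}v^n\,\pi'(\mathrm dv)$ for a finite measure $\pi'$. (This fact goes back to \cite{Ho}.) In particular $q$ is nonincreasing, and
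\begin{equation}\label{diffq}
|\nabla^kq_n|=\int v^{n-k}(1-v)^k\,\pi'(\mathrm dv)\lesssim n^{-k}q_{\lceil(n-k)/2\rceil},\qquad k=1,2,\ n>k.
\end{equation}

At $z=\mathrm e^{-1/n}$ we have $\hat\mu\asymp n/\br n$ and $1-\hat\mu\asymp m(n)$. Hence
\[
\sum_{k\ge1}q_k\mathrm e^{-k/n}\asymp n\rho(n).
\]
By monotonicity, $q_n\lesssim\rho(n)$. Using the same estimate with $Kn$ in place of $n$, and splitting the sum at $n$, we get
\[
cK^\alpha n\rho(n)\le Cn\rho(n)+Knq_n.
\]
For a large constant $K$ this gives $q_n\gtrsim\rho(n)$. With \eqref{diffq}, all of \eqref{regular} follows. Finally, Karamata's Tauberian theorem for monotone sequences \cite[Corollary~1.7.3]{BGT} gives $q_n\sim R^{-\alpha}n^{\alpha-1}/(\Gamma(\alpha)\Gamma(1-\alpha))$.
\end{proof}

For $\alpha<\frac13$ we have $p=3$, and the family $\tanh((1+a_1)z)$ is admissible with $\gamma=\frac13$. So Theorem~\ref{mainth} applies, and we put $\beta_R:=1+a_1^*$.

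To locate $\beta_R$, take $i=0$ in Section~\ref{secStep}. By \eqref{newP} and \eqref{Gder},
\[
c_{1,1}=a_1^*-3\gamma(a^*)\,\EW[\zeta'(1)^2]+o(1/R),
\]
while $c_{1,1}=o(1/R)$ by \eqref{H2}. Here $\zeta'(1)=\sum_{k<L}q_{L-k}e'_k$. Write
\[
e'_k=\big(X'_k-\varphi(M'_k)\big)+f(M'_k).
\]
On $\G^*$ we have $|M'_k|\lesssim L^\eta R^{-1/2}$, and hence $|f(M'_k)|\lesssim L^{3\eta}R^{-3/2}$. So the terms $f(M'_k)$ contribute $o(R^{-1/2})$ to $\zeta'(1)$ in $L^2$, and the martingale differences have variance $1-o(1)$. Since $\sum_{n\ge1}q_n^2\asymp1/R$ and $\sum_{n\ge L}q_n^2=o(1/R)$, we conclude that
\[
\EW[\zeta'(1)^2]=(1+o(1))\sum_{n\ge1}q_n^2.
\]
As $3\gamma(a^*)=1+o(1)$, this proves Corollary~\ref{logistic}.\qed

\end{document}
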